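\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Optimal H\"older estimates for degenerate Hamilton-Jacobi equations with superlinear growth in the gradient and unbounded right-hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove interior H\"older estimates for time-dependent Hamilton-Jacobi equations with a degenerate diffusion, a rough Hamiltonian growing like $|Du|^p$ and a right-hand side in $L^m$, for every $p>1$. Earlier results required $p>2$. We determine exactly which H\"older exponents in space are possible and how regular the diffusion has to be. This answers two questions of Cardaliaguet and Silvestre. The proof compares the solution with a weighted average of its Lipschitz envelopes.
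\end{abstract}

\section{Introduction}

This paper concerns the interior regularity of bounded viscosity solutions of
\begin{equation}\label{e:HJ}
u_t-\tr(B(x,t)D^2u)+H(x,t,Du)=0,
\end{equation}
where the matrix $B\geq0$ may degenerate and all that is known about $H$ is that it grows like $|Du|^p$. Cardaliaguet and Silvestre \cite{CS} proved a H\"older estimate, with a small exponent, for $p>2$ and a right-hand side in $L^m$, $m>1+d/p$, where $d$ is the space dimension. They left the range $1<p\leq2$ open, even for a bounded right-hand side. Our goal is to treat every $p>1$ and to find the best H\"older exponent in $x$.

We only use the bounds $\frac1A|q|^p-f(x,t)\leq H(x,t,q)\leq A|q|^p+L$. Thus we consider functions which satisfy, in the viscosity sense in $Q=B_1\times(0,1)$,
\begin{align}
u_t+\tfrac1A|Du|^p-\tr(B(x,t)D^2u)&\leq f(x,t),\label{e:sub}\\
u_t+A|Du|^p-\tr(B(x,t)D^2u)&\geq -L.\label{e:super}
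\end{align}
Throughout the paper $p>1$ and $A,L\geq1$, the functions $u$, $f$ and $B$ are continuous, $B$ is symmetric, and for some $\gamma\in[0,1]$
\begin{equation}\label{e:hyp}
|u|\leq L,\qquad 0\leq B\leq LI,\qquad |B(x,t)-B(y,t)|\leq L|x-y|^\gamma .
\end{equation}
We look for an estimate in $B_{1/2}\times[1/2,1)$ of the form
\begin{equation}\label{e:holder}
|u(x,t)-u(y,t')|\leq C\left[|x-y|^\alpha+|t-t'|^{\alpha/\beta}\right],\qquad \beta=\max\{2,\ p-(p-1)\alpha\}.
\end{equation}
The Hamiltonian, the diffusion and the right-hand side each put a limit on $\alpha$. Let $\alpha_H$ be the unique root in $(0,1]$ of
\begin{equation}\label{e:alphaH}
A^2\alpha_H^{p-1}\big(p-(p-1)\alpha_H\big)=1,
\end{equation}
and let
\[
\alpha_B=\frac{p-2+\gamma}{p-1},\qquad \alpha_f=\frac{p(m-1)-d}{p(m-1)+1}.
\]
We call $\alpha\in(0,1)$ \emph{admissible} for a pair $(a_1,a_2)$ if $\alpha\leq a_1$ and $\alpha\leq a_2$, with at least one strict inequality. In particular, the minimum of two distinct numbers in $(0,1]$ is admissible.

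There are three main results. The first deals with a bounded right-hand side.

\begin{thm}\label{t:intro1}
Let $u$ satisfy \eqref{e:sub}--\eqref{e:hyp} with $p>1$, $\gamma>2-p$ and $f\leq L$. Then \eqref{e:holder} holds for every $\alpha$ admissible for $(\alpha_H,\alpha_B)$, with $C$ depending only on $d$, $p$, $A$, $L$, $\gamma$ and $\alpha$.
\end{thm}

A H\"older estimate was known for first order equations \cite{Ca,CC,CS}, and for second order equations with $p>2$ \cite{CC,CR,CS}. The number $\alpha_H$ is implicit in the work of Cannarsa and Cardaliaguet \cite{CC}. For first order equations their reverse H\"older inequality gives every $\alpha<\alpha_H$, and they also discuss its optimality. When $\gamma=0$, $\alpha_B$ is the exponent found in \cite{CDLP} for stationary subsolutions. To our knowledge, Theorem \ref{t:intro1} is the first estimate for $p\leq2$ that requires neither ellipticity nor regularity of $H$ and allows a nonzero diffusion.

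The second result allows $f$ to be unbounded.

\begin{thm}\label{t:intro2}
Let $u$ satisfy \eqref{e:sub}--\eqref{e:hyp} with $p>1$, $\gamma=1$ and $\|f\|_{L^m(Q)}\leq L$, where $1+d/p<m<\infty$. Then \eqref{e:holder} holds for every $\alpha$ admissible for $(\alpha_H,\alpha_f)$, with $C$ depending only on $d$, $p$, $A$, $L$, $m$ and $\alpha$.
\end{thm}

The main theorem of \cite{CS} (Theorem 1.3 there) assumes that $p>2$ and that $B$ is $C^1$ in $x$, and it has an extremal operator in \eqref{e:super}. It is contained, with an explicit exponent, in Theorem \ref{t:unbounded} below. Stokols and Vasseur \cite{SV} later allowed measurable coefficients in \eqref{e:sub}, provided that this inequality is in divergence form and holds in the sense of distributions. They also need $p>2$, and their exponent is not explicit.

The third result says that the first two cannot be improved. By failure of \eqref{e:holder} we mean that, for a fixed $L$, there are solutions with arbitrarily large $C^\alpha$ seminorm in $x$.

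\begin{thm}\label{t:intro3}
Let $p>1$, $A\geq1$, $1\leq m<\infty$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $d\geq2$ and $f=0$. If $\alpha$ is not admissible for $(\alpha_H,\alpha_B)$, then \eqref{e:holder} fails. If $\gamma\leq2-p$, the solutions are not equicontinuous.
\item[(b)] Let $B=0$ and $\|f\|_{L^m}\leq L$. If $\alpha$ is not admissible for $(\alpha_H,\alpha_f)$, then \eqref{e:holder} fails. If $m\leq1+d/p$, the solutions are not equicontinuous.
\item[(c)] Let $\omega$ be nondecreasing with $\omega(r)/r\to\infty$ as $r\to0$. If the Lipschitz condition in Theorem \ref{t:intro2} is replaced by $|B(x,t)-B(y,t)|\leq\omega(|x-y|)$, the solutions are not equicontinuous.
\end{enumerate}
\end{thm}

These theorems settle the two questions raised in \cite{CS}. The first is whether solutions are regular when $1<p\leq2$. For $d\geq2$ there is a uniform estimate exactly when $\gamma>2-p$. In particular, there is none for the extremal inequalities of \cite[Theorem 1.2]{CS}. For $d=1$ those inequalities do give an estimate for every $p>1$ (Theorem \ref{t:bounded}). The second question \cite[Remark 5.2]{CS} is whether the diffusion in \eqref{e:sub} can be replaced by an extremal operator when $f$ is unbounded. Part (c) shows that it cannot. We make no claim of optimality for the exponent in time.

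Among related works, De Giorgi's method was brought to these equations in \cite{CV}, Sobolev estimates in the first order case are proved in \cite{CPT}, and first order equations that are coercive only in some directions are treated in \cite{GM}. When $B=I$, $p>2$ and $H$ has some continuity, maximal regularity is available \cite{Ci,KZ}. Lipschitz estimates for degenerate diffusions and all $p>1$ are known under regularity assumptions on $H$ \cite{AT}.

The proofs in \cite{CS,SV} treat the diffusion as a perturbation at small scales, which is why they need $p>2$. We compare values of $u$ at the same time, so that the diffusion terms cancel up to the oscillation of $B$. H\"older continuity in $x$ amounts to a power decay in $j$ of
\[
\sup_x\big(u(x,t)-u(y,t)-j|x-y|\big).
\]
Doubling the variables for a single slope $j$ is of no use, because the first order terms leave $(\frac1A-A)j^p\leq0$. Instead we take a weighted average over many slopes, with one point $x_j$ for each slope and a common point $y$. The subsolution inequality then produces the average of $j^p$, while the supersolution inequality produces the $p$-th power of the average of $j$. If the weights are spread out enough, the gap in Jensen's inequality beats the factor $A^2$, and \eqref{e:alphaH} is the threshold for this. The integration over slopes is inspired by the proof of Gehring's lemma \cite{Ge}, and it plays the part of Hardy's inequality in \cite{CC}.

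Section \ref{s:prelim} contains the scaling, the inequality for the weights and a general criterion for H\"older continuity. Theorems \ref{t:intro1}, \ref{t:intro2} and \ref{t:intro3} are proved in Sections \ref{s:bounded}, \ref{s:unbounded} and \ref{s:optimal}. The last section can be read on its own.

\section{Preliminaries}\label{s:prelim}

We write $p'=p/(p-1)$, and $|X|$ for the operator norm of a matrix. The constants $C$ and $c$ depend only on $d,p,A,L,\gamma,m,\alpha$, unless stated otherwise. Since the square root is operator monotone, nonnegative matrices satisfy
\begin{equation}\label{e:sqrt}
\big|\sqrt{X}-\sqrt{Y}\big|^2\leq|X-Y|.
\end{equation}
As in \cite{CS}, let $m^+(X)=\max\{\lambda_{\max}(X),0\}$ and $m^-(X)=\min\{\lambda_{\min}(X),0\}$. We also consider the extremal inequalities
\begin{align}
u_t+\tfrac1A|Du|^p-Lm^+(D^2u)&\leq L,\label{e:subx}\\
u_t+A|Du|^p-Lm^-(D^2u)&\geq-L.\label{e:superx}
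\end{align}
With $dL$ in place of $L$, they follow from \eqref{e:sub} (if $f\leq L$) and from \eqref{e:super}. Note also that $Lm^\pm(X)=\tr(B'X)$ for some matrix $0\leq B'\leq LI$ depending on $X$.

\subsection{Scaling}\label{s:scaling}

Let $x_0\in B_{3/4}$ and $t_0\in[1/2,1)$. Set $\ell=1/32$ and $\tau=(2L)^{1-p}\ell^p$. The function
\[
\frac1{2L}\big[u(x_0+\ell x,\ t_0+\tau(t-1))+L\big]
\]
satisfies inequalities of the same form as $u$, with the same $A$ and a new constant $L$. Hence, to estimate $u$ in $x$, we may assume that
\begin{equation}\label{e:N}
\begin{gathered}
u,\ B,\ f\text{ are continuous in }\overline B_4\times[0,1],\qquad 0\leq u\leq1,\\
\text{and all the hypotheses hold in }B_4\times(0,1).
\end{gathered}
\end{equation}
If we show in this situation that
\begin{equation}\label{e:space}
|u(x,t)-u(y,t)|\leq C|x-y|^\alpha
\end{equation}
for $x,y\in B_{1/8}$ and $t\in[1/2,1)$, then the original function satisfies \eqref{e:space} in $B_{3/4}\times[1/2,1)$.

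\subsection{Averaging over slopes}\label{s:weights}

For a bounded right-hand side we set $m=\infty$ and $\alpha_f=1$. Let $\alpha$ be admissible for $(\alpha_H,\min\{\alpha_B,\alpha_f\})$, and put
\[
s_*=\frac{\alpha}{1-\alpha},\qquad s_H=\frac{\alpha_H}{1-\alpha_H}\in(0,\infty].
\]
We fix three parameters $s$, $\sigma$ and $\eps$.
\begin{itemize}
\item If $\alpha<\alpha_H$, we take $\eps=0$, $\sigma=s_*$ and any $s\in(s_*,s_H)$.
\item If $\alpha=\alpha_H$, we take $s=s_*$, $\sigma$ slightly larger than $s_*$, and $\eps>0$ small.
\end{itemize}
In both cases $s\neq\sigma$, $\min\{s,\sigma\}=s_*$, and
\begin{gather}
s\leq s_H,\qquad s-\eps<s_H,\qquad \eps<\min\Big\{\frac12,\ p-1,\ \frac{s}{1+p'}\Big\},\label{e:par1}\\
(\sigma+1)(1-\gamma+\eps)\leq p-1-\eps,\qquad \sigma+d(\sigma+1)(1+\eps)\leq(p-\eps)(m-1).\label{e:par2}
\end{gather}
Indeed, for $\eps=0$ and $\sigma=s_*$, the inequalities \eqref{e:par2} say that $\alpha\leq\alpha_B$ and $\alpha\leq\alpha_f$. If $\alpha=\alpha_H$ they are strict, so they survive a small change of $\sigma$ and $\eps$.

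Let $W_0=0$, and for $j\geq1$ let $W_j=j^s+j^{s-\eps}$ and $w_j=W_j-W_{j-1}>0$. Given $n\geq1$ and a sequence $(h_j)$, we write
\[
\av{h_j}=\frac1{W_n}\sum_{j=1}^nw_jh_j,\qquad \|h_j\|=\av{|h_j|^p}^{1/p}.
\]
The next lemma is where the exponent $\alpha_H$ comes from.

\begin{lemma}\label{l:jensen}
There are constants $c_0>0$, $\delta\in(0,1/4]$ and $n_0$ with the following property. Let $n\geq n_0$, and let $q_j\in\R^d$ and $P_j\geq0$ satisfy
\begin{equation}\label{e:qP}
|q_j|\leq P_j,\qquad \big||q_j|-j\big|\leq2\delta j^{-\eps}P_j\qquad(1\leq j\leq n).
\end{equation}
Then $\|P_j\|\geq c_0n$, and for every vector $e$ with $|e|\leq n^{1/2}$,
\[
\frac1A\|P_j\|^p-A\,|\av{q_j}+e|^p\geq c_0n^{-\eps}\|P_j\|^p.
\]
\end{lemma}

\begin{proof}
For $a>0$, let $\nu_a$ be the probability measure $an^{-a}\lambda^{a-1}d\lambda$ on $(0,n)$. Its moments are $\int\lambda^kd\nu_a=n^ka/(a+k)$ for $k>-a$. We have $\av{h_j}=\int h_{\lceil\lambda\rceil}\,d\nu$, where
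\[
\nu=(1-\vartheta)\nu_s+\vartheta\nu_{s-\eps},\qquad \vartheta=n^{s-\eps}/W_n\geq n^{-\eps}/2 .
\]
Since $\lambda\leq\lceil\lambda\rceil\leq\lambda+1$ and $\eps p'<s-\eps$, this gives
\begin{equation}\label{e:moments}
cn\leq\|j\|\leq n,\qquad \av{j^{-\eps p'}}^{1/p'}\leq Cn^{-\eps}.
\end{equation}
By convexity of the $p$-th power, it also gives
\[
\|j\|^p-A^2\av{j}^p\geq n^p\big[(1-\vartheta)E(s)+\vartheta E(s-\eps)\big]-Cn^{p-1},\qquad E(a)=\frac a{a+p}-A^2\Big(\frac a{a+1}\Big)^p .
\]
If $\theta=a/(a+1)$, then $E(a)$ has the sign of $1-A^2\theta^{p-1}(p-(p-1)\theta)$. This expression is strictly decreasing in $\theta\in(0,1)$ and vanishes at $\alpha_H$. So $E(s)\geq0$ and $E(s-\eps)>0$ by \eqref{e:par1}. For large $n$ we get $\|j\|^p-A^2\av j^p\geq cn^{p-\eps}$, and hence, for some $c_1\in(0,1)$,
\begin{equation}\label{e:gap}
A^{2/p}\av j\leq(1-c_1n^{-\eps})\|j\|.
\end{equation}

From \eqref{e:qP} we have $P_j\geq j/(1+2\delta j^{-\eps})\geq j-2\delta n^{1-\eps}$. For small $\delta$, this and \eqref{e:moments} imply
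\[
\|P_j\|\geq cn,\qquad \|j\|\leq(1+C\delta n^{-\eps})\|P_j\|.
\]
Moreover $\av{|q_j|}\leq\av j+C\delta n^{-\eps}\|P_j\|$, by \eqref{e:qP}, \eqref{e:moments} and H\"older's inequality. Together with \eqref{e:gap},
\[
A^{2/p}|\av{q_j}+e|\leq\big(1-c_1n^{-\eps}+C\delta n^{-\eps}+Cn^{-1/2}\big)\|P_j\|\leq\big(1-\tfrac{c_1}2n^{-\eps}\big)\|P_j\|,
\]
if $\delta$ is small and $n$ is large, because $\eps<1/2$. The lemma follows on taking $p$-th powers.
\end{proof}

\subsection{A criterion for H\"older continuity}\label{s:criterion}

Assume \eqref{e:N}. Let $U(x,r,t)$ be a continuous function on $\overline B_3\times[0,2]\times[0,1]$ with $0\leq U\leq1$ and $U(x,0,t)=u(x,t)$. It will be either $u$ itself or a mollification of $u$. For $y\in\overline B_1$ and $j\geq1$, define
\begin{equation}\label{e:G}
G_j(y,t)=\max\big\{U(x,r,t)-u(y,t)-jr\ :\ |x-y|\leq r\leq2\big\}.
\end{equation}
The functions $G_j$ are continuous, nonincreasing in $j$, and take values in $[0,1]$. Every maximizer has $r\leq1/j$, so $G_j\to0$ uniformly.

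Let $M\geq1$ and $\eta>0$, and let $\mu\geq M$ be a $C^1$ function on $[0,1]$. Put $\chi(y,t)=(1-|y|^2)^{-8s}+t^{-8s}$, and for $(y,t)\in Q$ and $n\geq1$ let
\begin{equation}\label{e:Psi}
\Psi(y,t,n)=\sum_{j=1}^nw_j\big(G_j(y,t)-\eta-\mu(t)j^{-\sigma}\big)-\chi(y,t)-\frac\eta{1-t}.
\end{equation}
Below, $C$ and $c$ do not depend on $M$, $\eta$, $\mu$ or $n$. We write $o(1)$ for quantities that tend to zero as $M\to\infty$, at a rate depending only on $d,p,A,L,\gamma,m,\alpha$.

\begin{prop}\label{p:criterion}
{\rm(i)} If $\Psi\leq0$ for every $\eta>0$, then
\[
U(x,r,t)-u(y,t)\leq C(\max\mu)\,r^\alpha\qquad\text{for }y\in B_{1/2},\ t\in[1/2,1),\ |x-y|\leq r\leq1 .
\]
{\rm(ii)} If $\Psi$ is positive somewhere, it attains its maximum at some $(\bar y,\bar t,n)$. Let $(x_j,r_j)$, $1\leq j\leq n$, be maximizers in \eqref{e:G} at $(\bar y,\bar t)$. If $M$ is large, then
\begin{gather}
n^\sigma\geq M,\qquad 0<r_n\leq r_j\leq1/j,\qquad \big(|\chi_t|+|D\chi|+|D^2\chi|\big)(\bar y,\bar t)\leq n^{1/2}W_n,\label{e:c1}\\
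r_n^{\gamma-1-\eps}\leq o(1)\,n^{p-1-\eps},\qquad n^\sigma r_n^{-d(1+\eps)}\leq Cn^{(p-\eps)(m-1)}\quad\text{if }m<\infty.\label{e:c2}
\end{gather}
\end{prop}

\begin{proof}
(i) Let $\eta\to0$. Since $G_j\geq G_n$ for $j\leq n$, $w_j\leq Cj^{s-1}$ and $s\neq\sigma$, at the points in question we have
\[
n^sG_n\leq\chi+C\mu\sum_{j\leq n}j^{s-1-\sigma}\leq C\mu\,(1+n^{s-\sigma}).
\]
Therefore $U(x,r,t)-u(y,t)\leq nr+C\mu n^{-s_*}$ for all $n$. For $r>0$, take $n=\lceil r^{\alpha-1}\rceil$.

(ii) The terms of the sum in \eqref{e:Psi} are negative for large $j$, uniformly in $(y,t)$, and the last two terms force $\Psi\to-\infty$ at $\partial Q$. So the maximum is attained. We compare $n$ with $n+1$ and with $n-1$ (or use $\Psi>0$ if $n=1$), and find that at $(\bar y,\bar t)$
\[
G_n\geq\eta+\mu n^{-\sigma},\qquad G_{n+1}\leq\eta+\mu(n+1)^{-\sigma}.
\]
The first inequality gives $n^\sigma\geq M$. Testing $G_{n+1}$ with $(x_n,r_n)$ gives
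\begin{equation}\label{e:rn}
r_n\geq G_n-G_{n+1}\geq cMn^{-\sigma-1}.
\end{equation}
In the same way $(n-j)r_n\leq G_j-G_n\leq(n-j)r_j$, so $r_j\geq r_n$.

Since $\Psi>0$ at the maximum, we have $\chi\leq W_n\leq2n^s$ there. Thus
\[
|\chi_t|+|D\chi|+|D^2\chi|\leq C\chi^{1+1/(4s)}\leq Cn^{1/4}W_n,
\]
which completes the proof of \eqref{e:c1} for large $M$. Finally, let $a=(p-1-\eps)/(\sigma+1)>0$. Using $r_n\leq1$, \eqref{e:par2} and \eqref{e:rn}, we get $r_n^{\gamma-1-\eps}\leq r_n^{-a}\leq(cM)^{-a}n^{p-1-\eps}$. The second inequality in \eqref{e:c2} also follows from \eqref{e:par2} and \eqref{e:rn}.
\end{proof}

In the next two sections we use the equation to rule out case (ii) when $M$ is large.

\section{Equations with bounded right-hand side}\label{s:bounded}

We obtain Theorem \ref{t:intro1} as the first case of a slightly more general result.

\begin{thm}\label{t:bounded}
Let $u$ be continuous in $Q$ with $|u|\leq L$. The estimate \eqref{e:holder} holds in each of the following cases.
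\begin{enumerate}
\item[(a)] \eqref{e:sub}--\eqref{e:hyp} hold with $f\leq L$, and $\alpha$ is admissible for $(\alpha_H,\alpha_B)$.
\item[(b)] \eqref{e:subx} and \eqref{e:superx} hold, $p>2$, and $\alpha$ is admissible for $(\alpha_H,\frac{p-2}{p-1})$.
\item[(c)] \eqref{e:subx} and \eqref{e:superx} hold, $d=1$, $p>1$, and $\alpha$ is admissible for $(\alpha_H,1)$.
\end{enumerate}
\end{thm}

We will use the parabolic theorem on sums \cite[Theorem 8.3]{CIL} in the following form. Let $u_0,\dots,u_n$ be continuous subsolutions of parabolic equations with continuous nonlinearities. Suppose that $\sum_i u_i(x_i,t)-\varphi(x_0,\dots,x_n,t)$ has a local maximum at an interior point near which $\varphi$ is smooth. Then, for every $\kappa>0$, there are elements $(a_i,D_{x_i}\varphi,X_i)$ of the closed parabolic superjets of the $u_i$ such that $\sum_i a_i=\varphi_t$ and $\mathrm{diag}(X_0,\dots,X_n)\leq D_x^2\varphi+\kappa I$.

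We first record the standard passage from regularity in space to regularity in time.

\begin{lemma}\label{l:time}
Assume that $|u|\leq L$ and that \eqref{e:space} holds in $B_{3/4}\times[1/2,1)$. Let $x_0\in B_{1/2}$ and $1/2\leq t_0<t_1<1$. If $u$ satisfies \eqref{e:superx}, then $u(x_0,t_1)-u(x_0,t_0)\geq-C(t_1-t_0)^{\alpha/\beta}$. If $u$ satisfies \eqref{e:subx}, then $u(x_0,t_1)-u(x_0,t_0)\leq C(t_1-t_0)^{\alpha/\beta}$.
\end{lemma}

\begin{proof}
Let $\rho=(t_1-t_0)^{1/\beta}\leq1$ and
\[
w(x,t)=C_1\rho^{\alpha-1}\big(\rho^2+|x-x_0|^2\big)^{1/2}+C_2\rho^{\alpha-\beta}(t-t_0).
\]
For large $C_1$ we have $|u-u(x_0,t_0)|\leq w$ on the parabolic boundary of $B_{1/4}(x_0)\times(t_0,1)$. By the definition of $\beta$, $1+|Dw|^p+|D^2w|\leq C\rho^{\alpha-\beta}$. So, for large $C_2$, the smooth function $u(x_0,t_0)-w$ violates \eqref{e:superx} strictly at every point, and $u(x_0,t_0)+w$ does the same for \eqref{e:subx}. Hence $u\geq u(x_0,t_0)-w$ in the first case and $u\leq u(x_0,t_0)+w$ in the second. It remains to evaluate at $(x_0,t_1)$.
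\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
By Section \ref{s:scaling} and Lemma \ref{l:time}, it is enough to prove \eqref{e:space} under \eqref{e:N}. We choose the parameters of Section \ref{s:weights} with $m=\infty$, taking $\gamma=0$ in case (b) and $\gamma=1$ in case (c). Let $U(x,r,t)=u(x,t)$ and $\mu=M$. By Proposition \ref{p:criterion}(i), we only have to show that $\Psi\leq0$ for all $\eta$ when $M$ is a large constant.

Suppose not, and let $\bar y,\bar t,n,x_j,r_j$ be as in Proposition \ref{p:criterion}(ii). Here $r_j=|x_j-\bar y|\in(0,1]$. The function
\[
(y,z_1,\dots,z_n,t)\mapsto\sum_{j=1}^nw_j\big(u(z_j,t)-j|z_j-y|\big)-W_nu(y,t)-\chi(y,t)-\frac\eta{1-t}
\]
has a local maximum at $(\bar y,x_1,\dots,x_n,\bar t)$, and the penalization is smooth near this point. We apply the theorem on sums to $-W_nu,\ w_1u,\dots,w_nu$. It gives $(a_j,q_j,X_j)$ in the closed superjet of $u$ at $(x_j,\bar t)$ for $1\leq j\leq n$, and $(a_0,q_0,X_0)$ in the closed subjet of $u$ at $(\bar y,\bar t)$. In view of \eqref{e:c1}, they satisfy
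\[
q_j=j\,\frac{x_j-\bar y}{r_j},\qquad |q_0-\av{q_j}|\leq n^{1/2},\qquad \av{a_j}-a_0\geq-n^{1/2}.
\]
Moreover, for all vectors $e_0,\dots,e_n$,
\begin{equation}\label{e:matrix}
\av{X_je_j\cdot e_j}-X_0e_0\cdot e_0\leq\Big\langle\frac j{r_j}\,|\pi_j(e_j-e_0)|^2\Big\rangle+n^{1/2}|e_0|^2+\frac1n\sum_{i=0}^n|e_i|^2,
\end{equation}
where $\pi_j$ is the orthogonal projection onto $(x_j-\bar y)^\perp$.

The two viscosity inequalities read
\[
a_j+\tfrac1Aj^p-\tr(B^jX_j)\leq L,\qquad a_0+A|q_0|^p-\tr(B^0X_0)\geq-L,
\]
for some matrices $0\leq B^i\leq LI$. In case (a) these are $B^j=B(x_j,\bar t)$ and $B^0=B(\bar y,\bar t)$. In both cases (a) and (b) we have $|B^j-B^0|\leq Lr_j^\gamma$. Take $e_i=\sqrt{B^i}\,e$ in \eqref{e:matrix} and sum over $e$ in an orthonormal basis. By \eqref{e:sqrt},
\[
\av{\tr(B^jX_j)}-\tr(B^0X_0)\leq Cn\,r_n^{\gamma-1}+Cn^{1/2}.
\]
This is also true in case (c), because there $\pi_j=0$. We now average the inequalities for $j\geq1$ and subtract the one at $\bar y$. Using \eqref{e:c1}, \eqref{e:c2} and $r_n\leq1$, we get
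\[
\frac1A\|j\|^p-A|q_0|^p\leq Cn\,r_n^{\gamma-1}+Cn^{1/2}\leq o(1)\,n^{p-\eps}.
\]
By Lemma \ref{l:jensen} with $P_j=j$, the left-hand side is at least $cn^{p-\eps}$. This is a contradiction for large $M$.
\end{proof}

\section{Equations with unbounded right-hand side}\label{s:unbounded}

The following theorem contains both Theorem \ref{t:intro2} and \cite[Theorem 1.3]{CS}.

\begin{thm}\label{t:unbounded}
Let $u$ satisfy \eqref{e:sub} and \eqref{e:hyp} with $\gamma=1$ and $\|f\|_{L^m(Q)}\leq L$, where $1+d/p<m<\infty$. The estimate \eqref{e:holder} holds in each of the following cases.
\begin{enumerate}
\item[(a)] \eqref{e:super} holds, and $\alpha$ is admissible for $(\alpha_H,\alpha_f)$.
\item[(b)] \eqref{e:superx} holds, $p>2$, and $\alpha$ is admissible for $(\alpha_H,\min\{\alpha_f,\frac{p-2}{p-1}\})$.
\end{enumerate}
\end{thm}

We cannot evaluate $f$ at the points $x_j$, so we mollify $u$ there. Let $\phi(x)=c\,e^{-1/(1-|x|^2)}$ in $B_1$ and $\phi=0$ outside, with $\int\phi=1$. Let $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$ and $u_\rho=u*\phi_\rho$, the convolution being in $x$ only. The next lemma refines \cite[Lemma 5.3]{CS}, which in turn builds on \cite{Is}. We need to keep the constant $1/A$, to control the derivative in $\rho$, and to use no regularity of $B$ in time.

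\begin{lemma}\label{l:mollify}
Let $u$ satisfy \eqref{e:sub} and \eqref{e:hyp} with $\gamma=1$ in $B_R\times(0,1)$, and let $F(t)=\|f(\cdot,t)\|_{L^m(B_R)}$. There are constants $c_2>0$ and $C$ such that, if we set
\begin{align*}
P(x,\rho,t)&=\max\big\{|Du_\rho|,\ |\partial_\rho u_\rho|,\ c_2\rho|D^2u_\rho|\big\},\\
S(x,\rho,t)&=\tr(B(x,t)D^2u_\rho)-\tfrac1AP^p+C\big(1+P+\rho^{-d/m}F(t)\big),
\end{align*}
then, whenever $|x|+\rho<R$ and $0<t_0<t_1<1$,
\[
u_\rho(x,t_1)-u_\rho(x,t_0)\leq\int_{t_0}^{t_1}S(x,\rho,t)\,dt.
\]
\end{lemma}

\begin{proof}
We work in a compact subcylinder that contains a neighborhood of $\overline B_\rho(x)\times[t_0,t_1]$. For $0<h'\leq h$, consider the sup-convolution
\[
v(y,t)=\sup_{\xi,\tau}\Big[u(\xi,\tau)-\frac{|y-\xi|^2}{2h}-\frac{(t-\tau)^2}{2h'}\Big].
\]
It is Lipschitz and semiconvex, and it converges uniformly to $u$ as $h\to0$. Given $h$, we take $h'$ so small that $|B(\xi,\tau)-B(\xi,t)|\leq h^2$ at every maximizer $(\xi,\tau)$.

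Let $(y,t)$ be a point where $v$ is twice differentiable, and let $(\xi,\tau)$ be a maximizer. Then $Dv=(\xi-y)/h$ and $D^2v\geq-I/h$. For $\kappa>0$ put $Y=D^2v+\kappa I$ and $T=(I+hY)^{-1}$. For small $z$ and $\theta$,
\[
u(\xi+z,\tau+\theta)\leq v(y+Tz,t+\theta)+\frac{|\xi-y+z-Tz|^2}{2h}+\frac{(t-\tau)^2}{2h'},
\]
with equality at $(z,\theta)=0$. Hence $(v_t,Dv,X)$ belongs to the parabolic superjet of $u$ at $(\xi,\tau)$, where
\[
Xz\cdot z=YTz\cdot Tz+\frac{|z-Tz|^2}h=\min_{z'}\Big\{Yz'\cdot z'+\frac{|z-z'|^2}h\Big\}.
\]
Take $z=\sqrt{B(\xi,\tau)}\,e$ and $z'=\sqrt{B(y,t)}\,e$, and sum over an orthonormal basis. By \eqref{e:sqrt},
\[
\tr(B(\xi,\tau)X)\leq\tr(B(y,t)Y)+\frac dh|B(\xi,\tau)-B(y,t)|\leq\tr(B(y,t)Y)+dL|Dv|+dh.
\]
Letting $\kappa\to0$, we find that almost everywhere
\[
v_t+\tfrac1A|Dv|^p-\tr(BD^2v)\leq f+dL|Dv|+\omega_h,
\]
with constants $\omega_h\to0$ as $h\to0$. The singular part of the distributional Hessian of $v$ is nonnegative, $B\geq0$, and $|\dv B|\leq C$. So, in the sense of distributions,
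\begin{equation}\label{e:distr}
v_t+\tfrac1A|Dv|^p-\dv(BDv)\leq f+C|Dv|+\omega_h.
\end{equation}

Let $\Pi=(|Dv|^p*\phi_\rho)^{1/p}$. Since $|D\phi|\phi^{-1/p}\in L^{p'}(B_1)$, H\"older's inequality gives $\rho\,|D\phi_\rho|*|Dv|\leq C\Pi$. In particular $c_2\rho|D^2v_\rho|\leq\Pi$ for a suitable $c_2$. Also $|Dv_\rho|\leq\Pi$, and
\[
|\partial_\rho v_\rho|=\Big|\int z\cdot Dv(x-\rho z,t)\,\phi(z)\,dz\Big|\leq\Pi.
\]
Thus $P_v\leq\Pi$, where $P_v$ is defined from $v$ as $P$ is from $u$. Next,
\[
\big|\dv(BDv)*\phi_\rho-\tr(B(x,t)D^2v_\rho)\big|=\Big|\int D\phi_\rho(x-y)\cdot\big(B(y,t)-B(x,t)\big)Dv(y,t)\,dy\Big|\leq C\Pi.
\]
Convolving \eqref{e:distr} with $\phi_\rho$, we obtain for almost every $t$
\[
\partial_tv_\rho\leq\tr(B(x,t)D^2v_\rho)-\tfrac1A\Pi^p+C\Pi+C\rho^{-d/m}F(t)+\omega_h.
\]
The function $k\mapsto-k^p/A+Ck$ is concave on $[0,\infty)$, vanishes at $0$ and is bounded above. So we can replace $\Pi$ by $P_v\leq\Pi$ at the cost of an additive constant. Finally we integrate in time and let $h\to0$, noting that $v_\rho\to u_\rho$ uniformly together with its derivatives in $x$ and $\rho$.
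\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unbounded}]
We choose the parameters of Section \ref{s:weights} with $\gamma=1$ in case (a) and with $\gamma=0$ in case (b). In the first two steps we assume \eqref{e:N}, so that $F(t)=\|f(\cdot,t)\|_{L^m(B_4)}$ is continuous. With $\delta$ from Lemma \ref{l:jensen}, let
\[
\rho(r)=\delta r^{1+\eps},\qquad U(x,r,t)=u_{\rho(r)}(x,t),\qquad \mu(t)=M\Big(1+\int_0^tF^m\Big)\leq CM .
\]

\emph{Step 1: if $M$ is a large constant, then $\Psi\leq0$ for all $\eta$.} Suppose not, and let $\bar y,\bar t,n,x_j,r_j$ be as in Proposition \ref{p:criterion}(ii). Let $\rho_j=\rho(r_j)>0$, and let $q_j$, $P_j$, $S_j$ be the values of $Du_\rho$, $P$, $S$ at $(x_j,\rho_j,\bar t)$.

The point $x_j$ maximizes $u_{\rho_j}(\cdot,\bar t)$ in $\overline B_{r_j}(\bar y)$, so $q_j\cdot(x_j-\bar y)=r_j|q_j|$. The function
\[
r\mapsto u_{\rho(r)}\Big(\bar y+\frac r{r_j}(x_j-\bar y),\ \bar t\Big)-jr
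\]
has an interior maximum at $r_j$, so $|q_j|+\rho'(r_j)\,\partial_\rho u_\rho=j$. Since $\rho'(r_j)\leq2\delta j^{-\eps}$, condition \eqref{e:qP} holds.

Now we translate all the points together. By the maximality of $\Psi$, the function $u-\varphi$ has a local minimum at $(\bar y,\bar t)$, where
\[
\varphi(y,t)=\av{u_{\rho_j}(y+x_j-\bar y,t)}-\mu(t)\av{j^{-\sigma}}-\frac1{W_n}\Big(\chi(y,t)+\frac\eta{1-t}\Big).
\]
This function is smooth in $y$. By Lemma \ref{l:mollify}, the continuity of $S$ and \eqref{e:c1}, for any number
\[
a>\av{S_j}-Mn^{-\sigma}F(\bar t)^m+n^{1/2}
\]
we have $\varphi(y,t)\geq\varphi(y,\bar t)+a(t-\bar t)$ when $t\leq\bar t$ and $(y,t)$ is close to $(\bar y,\bar t)$. For a parabolic equation it is enough that a test function touches from the past, as one sees by subtracting $\kappa/(\bar t-t)$ from it and letting $\kappa\to0$. Therefore, at $(\bar y,\bar t)$,
\[
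a+A|D\varphi|^p-\tr(B^0D^2\varphi)\geq-L .
\]
Here $B^0=B(\bar y,\bar t)$ in case (a), and $B^0$ is some matrix with $0\leq B^0\leq LI$ in case (b). In both cases $|B(x_j,\bar t)-B^0|\leq Lr_j^\gamma$, so
\[
\big|\tr\big((B(x_j,\bar t)-B^0)D^2u_{\rho_j}(x_j,\bar t)\big)\big|\leq C\,\frac{r_j^\gamma}{\rho_j}\,P_j\leq Cr_n^{\gamma-1-\eps}P_j .
\]
We insert the definition of $S_j$ and use \eqref{e:c1}, which gives
\[
\frac1A\|P_j\|^p-A|D\varphi|^p\leq Cn^{1/2}+Cr_n^{\gamma-1-\eps}\|P_j\|+C\rho_n^{-d/m}F(\bar t)-Mn^{-\sigma}F(\bar t)^m .
\]
By Young's inequality and \eqref{e:c2}, the sum of the last two terms is at most
\[
C\big(M^{-1}n^\sigma\rho_n^{-d}\big)^{1/(m-1)}\leq o(1)\,n^{p-\eps}.
\]
Since $|D\varphi-\av{q_j}|\leq n^{1/2}$, Lemma \ref{l:jensen} applies. Together with \eqref{e:c2} it yields $\|P_j\|\geq c_0n$ and
\[
c_0n^{-\eps}\|P_j\|^p\leq o(1)\big(n^{p-\eps}+n^{p-1-\eps}\|P_j\|\big)\leq o(1)\,n^{-\eps}\|P_j\|^p .
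\]
This is impossible for large $M$.

\emph{Step 2: the estimate in space.} Fix $x\in B_{1/8}$, $t\in[1/2,1)$ and $0<r\leq1/4$. By Proposition \ref{p:criterion}(i), the function
\[
g=u(\cdot,t)-U(x,r,t)+Cr^\alpha
\]
is nonnegative in $\overline B_r(x)$. By the definition of $U$ we have $g*\phi_{\rho(r)}(x)=Cr^\alpha$. As $\phi$ is radially decreasing, $\phi_{\rho(r/2)}\leq2^{2d}\phi_{\rho(r)}$. Hence $g*\phi_{\rho(r/2)}(x)\leq Cr^\alpha$, and so
\[
U(x,r/2,t)-U(x,r,t)\leq Cr^\alpha .
\]
Summing over the radii $2^{-k}r$, we get $u(x,t)\leq U(x,r,t)+Cr^\alpha\leq u(y,t)+Cr^\alpha$ for $|x-y|\leq r$. This proves \eqref{e:space}.

\emph{Step 3: the estimate in time.} We return to the original variables, where \eqref{e:space} now holds in $B_{3/4}\times[1/2,1)$. Let $x\in B_{1/2}$ and $1/2\leq t_0<t_1<1$. Lemma \ref{l:time} gives the lower bound for $u(x,t_1)-u(x,t_0)$. For the upper bound take $\rho=\frac14(t_1-t_0)^{1/\beta}$. We have $|u_\rho-u|\leq C\rho^\alpha$ and $|D^2u_\rho|\leq C\rho^{\alpha-2}$, so $S\leq C(\rho^{\alpha-2}+\rho^{-d/m}F)$. By Lemma \ref{l:mollify} and H\"older's inequality,
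\[
u(x,t_1)-u(x,t_0)\leq C\big(\rho^\alpha+\rho^{\alpha-2+\beta}+\rho^{(\beta(m-1)-d)/m}\big)\leq C\rho^\alpha .
\]
In the last inequality we used $\beta\geq2$ and
\[
\beta(m-1)-d-m\alpha\geq\big(p(m-1)+1\big)(\alpha_f-\alpha)\geq0.\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{t:intro1} and \ref{t:intro2} extend to Bellman operators $\sup_k\{-\tr(B^k(x,t)D^2u)\}$, where $k$ ranges over a compact set, $B^k(x,t)$ is jointly continuous, and each $B^k$ satisfies \eqref{e:hyp}. Indeed, $u$ is then a subsolution for every $k$. The estimate in space uses the supersolution inequality only at $(\bar y,\bar t)$, so we can choose the index $k$ that is optimal there and use it at all the points $x_j$. The estimate in time is unchanged. This argument does not cover nonconvex operators.
\end{remark}

\section{Optimality of the results}\label{s:optimal}

We now prove Theorem \ref{t:intro3}. The parameters of Section \ref{s:prelim} play no role here, and we reuse some of the letters. Most of the examples are classical solutions of
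\begin{equation}\label{e:model}
u_t+|Du|^p-\tr(BD^2u)=f\geq0,
\end{equation}
and therefore satisfy \eqref{e:sub} and \eqref{e:super} for every $A\geq1$. The exception is the example for $\alpha_H$, which we construct first. As in the counterexample to Lipschitz continuity of \cite{CC}, the singularity is carried by curves $|x|=(-t)^b$. We include a small drift, which is needed for the case of equal exponents.

Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{l:selfsimilar}
Let $A>1$ and let $\eps\geq0$ be small. Set
\[
a=\alpha_H-\eps,\qquad b=\frac1{p-(p-1)a},\qquad \kappa=\frac{\eps b}{\alpha_H},\qquad \tau=-t,\qquad \xi=\frac{|x|}{\tau^b}.
\]
There is a continuous function $v$ on $\R^d\times(-\infty,0)$, radially decreasing in $x$, which satisfies in the viscosity sense
\begin{equation}\label{e:drift}
v_t+\frac1A|Dv|^p+\kappa\zeta(\xi)\frac{|x||Dv|}\tau\ \leq\ 0\ \leq\ v_t+A|Dv|^p+\kappa\zeta(\xi)\frac{|x||Dv|}\tau .
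\end{equation}
Moreover $v(0,t)-v(x,t)\geq c|x|^a$ when $|x|=\tau^b$, and
\begin{equation}\label{e:vbounds}
|v|\leq C(|x|+\tau^b)^a,\qquad |Dv|\leq C(|x|+\tau^b)^{a-1},\qquad \zeta(\xi)\frac{|x|}\tau\leq C|Dv|^{p-1}.
\end{equation}
The bounds on $Dv$ hold for the gradient of any test function touching $v$, and the constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $\theta=ab$ and $b_0=b-\kappa=\theta/\alpha_H$. We look for $v=-\tau^\theta g(\xi)$ with $g$ increasing. Where $g$ is $C^1$, \eqref{e:drift} is equivalent to
\begin{equation}\label{e:profile}
\tfrac1A(g')^p\leq(b-\kappa\zeta)\xi g'-\theta g\leq A(g')^p .
\end{equation}

Let $k_0=(b_0/(Ap))^{1/(p-1)}$ be the point where $b_0k-Ak^p$ is maximal, and let $k_-=k_0/\alpha_H$. On $[0,1]$ we set $g(\xi)=k_-\xi^{p'}/p'$. By \eqref{e:alphaH} we have $k_-^{p-1}/A=b_0(1-\alpha_H/p')$, which means that the first inequality in \eqref{e:profile} is an equality on $[0,1)$. Furthermore
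\begin{equation}\label{e:tangent}
\theta g(1)=\frac{b_0k_0}{p'}=\max_{k\geq0}\,(b_0k-Ak^p).
\end{equation}

The function $bk-k^p$ is increasing on $[0,k_0]$, because $pk_0^{p-1}<b$, and it is larger than $\theta g(1)$ at $k_0$. So there is a unique $k_+\in(0,k_0)$ with $bk_+-k_+^p=\theta g(1)$. Let $\nu=a/(1-a)$, so that $b=\frac{\nu+1}{\nu+p}<1$ and $\theta=\frac\nu{\nu+p}$. For $\xi\geq1$ we define $g$ parametrically by
\[
\xi=pk^{p-1}+\nu Kk^{-\nu-1},\qquad g=k\xi-k^p+Kk^{-\nu},\qquad 0<k\leq k_+,
\]
where $K>0$ is chosen so that $\xi(k_+)=1$. The function $k\,\xi'(k)$ is increasing, and at $k_+$ it equals $(\nu+p)(pk_+^{p-1}-b)<0$. So $\xi(k)$ decreases from $\infty$ to $1$. A direct computation gives
\[
g'(\xi)=k,\qquad b\xi g'-\theta g=(g')^p .
\]
In particular $g$ is continuous at $\xi=1$. Since $\xi k^{\nu+1}=pk^{p+\nu}+\nu K$ stays between two positive constants, $g'$ is comparable to $\xi^{a-1}$ for $\xi>1$. All these constants depend continuously on $\eps$. As $A>1$ and $\zeta\xi\leq C(g')^{p-1}$, \eqref{e:profile} holds for $\xi>1$ when $\eps$ is small.

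At $\xi=1$ the slope of $g$ drops from $k_-$ to $k_+$, so $v$ has a convex corner and no test function touches it from above. If $\varphi$ touches it from below, then $(D\varphi,\varphi_t)$ is a convex combination of the two one-sided gradients. That is, for some $k\in[k_+,k_-]$,
\[
|D\varphi|=\tau^{\theta-b}k,\qquad \varphi_t=\tau^{\theta-1}(\theta g(1)-bk).
\]
The second inequality in \eqref{e:drift} then reads $b_0k-\theta g(1)\leq Ak^p$, which is \eqref{e:tangent}. The remaining assertions follow from the form of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro3}]
An exponent $\alpha\in(0,1)$ is not admissible when it exceeds one of the two numbers in the pair or equals both. We go through these cases and then prove (c). All the examples are continuous up to $t=1$, so we may test the estimate at that time.

\emph{Case $\alpha>\alpha_H$.} Here $A>1$. With $v$ from Lemma \ref{l:selfsimilar} and $0<r<1/2$, let
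\begin{equation}\label{e:shift}
u(x,t)=v(x,\ t-1-r^{1/b}).
\end{equation}
These functions are uniformly bounded in $Q$, and the $C^\alpha$ seminorm of $u(\cdot,1)$ is at least $cr^{a-\alpha}$. For $\eps=0$ they satisfy \eqref{e:sub} and \eqref{e:super} with $B=0$ and $f=0$. We let $r\to0$.

\emph{Case $\alpha>\alpha_B$, $d\geq2$.} Let $\psi$ be a primitive of the function equal to $e^{-1/((r-1)(2-r))}$ on $(1,2)$ and to zero elsewhere. The matrix
\[
\tilde B(x)=\frac{|x|\,\psi'(|x|)^{p-1}}{d-1}\Big(I-\frac{x\otimes x}{|x|^2}\Big)
\]
is smooth and compactly supported, and $\tr(\tilde BD^2[\psi(|x|)])=\psi'(|x|)^p$. Let $a=\max\{\alpha_B,0\}$. Then
\[
u=r^a\psi(|x|/r),\qquad B=r^{1+(a-1)(p-1)}\tilde B(x/r)
\]
solve \eqref{e:model} with $f=0$. Since $1+(a-1)(p-1)\geq\gamma$, the matrices $B$ are bounded in $C^\gamma$ as $r\to0$. The oscillation of $u$ in $B_{2r}$ is $cr^a$. So \eqref{e:holder} fails, and if $\gamma\leq2-p$ then $a=0$ and equicontinuity fails too.

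\emph{Case $\alpha>\alpha_f$.} Let $0\leq\psi\in C_c^\infty(B_1)$ with $\psi(0)=1$, and let $a=\max\{\alpha_f,0\}$. The function
\[
u=r^a\psi(x/r)\Big(1+\frac{t-1}{r^{p-(p-1)a}}\Big)_+^3
\]
is nondecreasing in time, so it solves \eqref{e:model} with $B=0$ and some $f\geq0$. By scaling, $\|f\|_{L^m(Q)}^m=Cr^{(p(m-1)+1)(a-\alpha_f)}\leq C$. The oscillation of $u(\cdot,1)$ in $B_r$ is at least $r^a$, and we conclude as in the previous case.

\emph{Case $\alpha=\alpha_H=\alpha_B$, $d\geq2$.} We use \eqref{e:shift} with $\eps>0$, and with $r$ given by $r^{-\eps}=|\log\eps|$. The $C^\alpha$ seminorm of $u(\cdot,1)$ is then at least $c|\log\eps|$. Now $\tau=1+r^{1/b}-t$ ranges in $(r^{1/b},2)$. Let
\[
B(x,t)=\frac{\kappa\zeta(\xi)}{(d-1)\tau}\big(|x|^2I-x\otimes x\big).
\]
Since $u$ is radially decreasing, a test function $\varphi$ touching $u$ from below satisfies
\[
-\tr(BD^2\varphi)\geq\kappa\zeta(\xi)\frac{|x||D\varphi|}\tau,
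\]
and one touching from above satisfies the opposite inequality. Hence \eqref{e:drift} implies \eqref{e:sub} and \eqref{e:super} with $f=0$. Finally, $(2-\gamma)b-1=b(p-1)(a-\alpha_B)$, so
\[
\|B(\cdot,t)\|_{C^\gamma}\leq C\eps\,\tau^{(2-\gamma)b-1}\leq C\eps\,r^{-(p-1)\eps}=C\eps|\log\eps|^{p-1},
\]
which stays bounded as $\eps\to0$.

\emph{Case $\alpha=\alpha_H=\alpha_f$.} Take the same function $u$. By \eqref{e:drift} and \eqref{e:vbounds},
\[
u_t+\tfrac1A|Du|^p\leq0\leq u_t+A(1+C_1\eps)|Du|^p .
\]
Therefore $(1+C_1\eps)^{1/(p-1)}u$ satisfies \eqref{e:sub} and \eqref{e:super} with $B=0$ and $f=C\eps(|x|+\tau^b)^{p(a-1)}$. Let $N=p(m-1)+1$. From $a=\alpha_f-\eps$ we get $mp(1-a)=d+1/b+N\eps$. Integrating first in $x$, we find
\[
\|f\|^m_{L^m(Q)}\leq C\eps^m\int_{r^{1/b}}^2\tau^{-1-bN\eps}\,d\tau\leq C\eps^{m-1}|\log\eps|^N .
\]
This stays bounded as $\eps\to0$, because $\alpha_f>0$ forces $m>1$. The proof of (a) and (b) is complete.

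\emph{Proof of (c).} Let $k\geq3$ be an integer and $0<\eta<1/8$. Choose smooth $1$-periodic functions $0\leq\psi\leq2$ and $0\leq\vartheta\leq1$ as follows. The function $\psi$ vanishes near the integers, and $\psi(z)=1+z$ on $[\eta,1-\eta]$. The function $\vartheta$ equals $0$ on $[-\eta,\eta]$ and $1$ on $[2\eta,1-2\eta]$. Let $N$ be a multiple of $k$. We define $u=u(x_1)$ and $B=b(x_1)\,e_1\otimes e_1$ by $u(0)=0$ and
\[
u'(x_1)=k\,\psi(Nx_1),\qquad b(x_1)=\frac{k^{p-1}}N\,(\vartheta\psi^p)(Nx_1)\qquad\text{for }0\leq x_1\leq1/k,
\]
with $u'=b=0$ elsewhere. We have $u''=kN$ wherever $b\neq0$. So $u$ solves \eqref{e:model} with
\[
f=k^p\big((1-\vartheta)\psi^p\big)(Nx_1)\quad\text{for }0\leq x_1\leq1/k,\qquad f=0\quad\text{elsewhere}.
\]
Since $\|f\|_{L^m(Q)}^m\leq C\eta k^{pm-1}$, we can fix $\eta$ so that $\|f\|_{L^m(Q)}\leq1$. Next,
\[
0\leq b\leq C_{k,\eta}/N,\qquad |B(x)-B(y)|\leq C_{k,\eta}\min\{|x-y|,\ 1/N\}.
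\]
For large $N$ it follows that $b\leq1$ and $|B(x)-B(y)|\leq\omega(|x-y|)$. On the other hand, $0\leq u\leq2$ and $u(1/k)-u(0)\geq3/4$. Letting $k\to\infty$ proves (c).
\end{proof}

\begin{remark}
The functions in the proof of (c) also satisfy \eqref{e:superx} and
\[
u_t+\tfrac1A|Du|^p-m^+(D^2u)\leq f .
\]
So these two inequalities give no modulus of continuity in terms of $\|u\|_\infty$ and $\|f\|_{L^m}$, for any $p>1$ and any $m<\infty$. This is the negative answer to the question in \cite[Remark 5.2]{CS}.
\end{remark}

\end{document}
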